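\documentclass[aps,pra,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Gi}{\mathrm{Gi}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\hat{\mathbf{d}}}

\begin{document}

\title{Local quenches in Chern bands: the exact chiral front and a sum rule for arbitrary traps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically how Chern-band fermions respond to local quenches, for both sharp and soft
boundaries. In any trap, the angular displacement of the density after a single-site kick, summed
over the kicked sites, is fixed by the Hall response at the trap center. This holds at every time
for a large cloud, also with interactions. For free fermions the resulting circulation is quantized
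and persists for times exponentially long in the trap size. In a soft trap $(r/r_0)^\gamma$ the
signal from one site is of order $\gamma/r_0$, and we compute its coefficient. At a straight open
edge we solve the quench from equilibrium for any strength. The pulse has a universal shape, its
peak moves at a speed independent of the gap, and its charge can reverse sign as the quench is made
stronger.
\end{abstract}

\maketitle

\section{Introduction}

A Chern insulator carries chiral modes along its boundary. Their static conductance equals the bulk
Hall conductance, a correspondence that has been proved for free fermions~\cite{KRS02,EG02} and for
a class of weakly interacting ones~\cite{AMP18}, and that has a positive-temperature
form~\cite{CMT21}. Cold atoms give access to a different observable, the site-resolved density as a
function of time. Their boundaries are also different, since they are usually set by a smooth trap.
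Edge states survive in such traps, but they become slow and broad and are accompanied by additional
branches~\cite{SGD10,BCH12}. Several proposals for imaging their motion therefore use sharp walls or
engineered interfaces~\cite{GDD13,GJM16}.

Grushin, Roy and Haque~\cite{GRH16} proposed to probe the chirality by quenching the potential on a
single edge site. On a $17\times17$ lattice they observed a chiral density pulse, and concluded that
its group velocity decreases with the gap. They found a similar pulse in a trap $(r/r_0)^\gamma$
with $\gamma=50$, at a particle number close to $\pi r_0^2$. They left open how much chirality
remains visible at smaller $\gamma$. Later work has simulated local quenches at the open edge of a
fractional Chern insulator~\cite{DGM18} and studied the edge response of trapped quantum Hall
droplets~\cite{NC23}. The result closest to ours is that of \"Unal, Nardin and
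Goldman~\cite{UNG24}. Using chiral Luttinger theory and numerics, they showed that the low-frequency
circular dichroism of an edge, integrated over frequency, is quantized.

Here we answer the question of Ref.~\onlinecite{GRH16} for every $\gamma>0$, and replace its
numerical description of the pulse by an exact one. We work directly on the lattice. No effective
edge theory is assumed, which matters in a harmonic trap, where the boundary is a metallic ring as
wide as the cloud itself.

We obtain four results. (i) At a straight open edge, a quench of any strength produces a front of
width $t^{1/3}$ whose shape and charge we give in closed form [Eq.~\eqref{eq:front}]. Its peak speed
does not depend on the gap. (ii) In a large trap of any shape, the angular displacement summed over
quench sites equals $2\pi$ times the time-dependent Hall response at the center
[Eq.~\eqref{eq:sumrule}]. In contrast to the static and frequency-integrated relations above, this
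identity holds at each time. It needs no gap, allows interactions of any strength, and for free
fermions applies to kicks of any size. (iii) For free fermions with an insulating center, the
circulation stays at the Chern number for exponentially long times [Eq.~\eqref{eq:persist}].
(iv) Softening the trap spreads this fixed total over more sites. At positive temperature the signal
from one site is of order $\gamma/r_0$ [Eqs.~\eqref{eq:upper} and \eqref{eq:local}].

Section~\ref{sec:model} defines the model and the protocols. Section~\ref{sec:edge} treats the open
boundary and section~\ref{sec:trap} the traps. Section~\ref{sec:conc} discusses the scope of the
results. Three appendices contain the estimates.

\section{\label{sec:model}Model Hamiltonian and quench protocols}

We set $\hbar$, the hopping $J$ and the lattice spacing to one, and use the two-orbital
square-lattice model of Refs.~\onlinecite{QWZ06,GRH16},
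\begin{equation}
H_{\rm CI}=-\sum_{j}\sum_{\beta=x,y}\Big[c_j^\dagger\frac{\sigma_z-i\sigma_\beta}{2}c_{j+\hat\beta}
+{\rm h.c.}\Big]+M\sum_jc_j^\dagger\sigma_zc_j .
\end{equation}
Its Bloch Hamiltonian is $h_\bk=\mathbf d_\bk\cdot\bm\sigma$, with
$\mathbf d_\bk=(-\sin k_x,-\sin k_y,M-\cos k_x-\cos k_y)$. The bands are $\pm E_\bk$, where
$E_\bk=|\mathbf d_\bk|$, and we assume $\Delta=\min E_\bk>0$. With $\bn=\mathbf d_\bk/E_\bk$, the
Berry curvature and the Chern number are
\begin{equation}
\Omega_\bk=-\tfrac12\,\bn\cdot(\partial_{k_x}\bn\times\partial_{k_y}\bn),\qquad
C=\int\frac{d^2k}{2\pi}\,\Omega_\bk .
\end{equation}
In this convention $C=1$ for $0<M<2$, where the edge modes run counterclockwise, and $C=0$ for $M>2$.

The background Hamiltonian is $H_0=H_{\rm CI}+\sum_jV_jn_j$, with $n_j=c_j^\dagger c_j$. We use the
same symbol for its single-particle matrix. The equilibrium one-body density matrix is $f(H_0)$,
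where $f$ is the Fermi function at temperature $T$ and chemical potential $E_F$.

The perturbation is $H_1=\mu n_l$. In a \emph{quench from equilibrium}, the system is prepared in
equilibrium with $H_0+H_1$ and $H_1$ is removed at $t=0$. In a \emph{pulse}, it is prepared in
equilibrium with $H_0$ and $H_1$ acts for $0<t<\tau$. We write $\delta n_j(t)$ for the deviation of
the density from its equilibrium value under $H_0$.

A \emph{kick} is a pulse with $\tau\to0$ at fixed area $\varphi=\mu\tau$. It conjugates the one-body
density matrix by $e^{-i\varphi\Pi_l}=1+(e^{-i\varphi}-1)\Pi_l$, where $\Pi_l$ projects on site $l$.
Multiplying out gives, for every $\varphi$,
\begin{equation}\label{eq:kick}
\tfrac12\big[\delta n_j(t;\varphi)-\delta n_j(t;-\varphi)\big]=\sin\varphi\;\chi_{jl}(t),\qquad
\chi_{jl}(t)=-i\langle[n_j(t),n_l]\rangle .
\end{equation}
This way of measuring a commutator with finite rotations is known from spin systems~\cite{UCU17}.
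With interactions, $\chi_{jl}$ is the response to first order in $\varphi$.

Throughout, $c$ denotes a positive constant whose value may change from line to line.

\section{\label{sec:edge}Half-filled open-boundary system}

We take the half-plane $y\ge0$ with $V=0$, $T=E_F=0$ and $0<M<2$. The quench acts on $l=(0,y_0)$.

\subsection{Eigenstates and local Green function}

Let $k$ be the momentum along the edge, and let $a_y$ and $b_y$ be the amplitudes with $\sigma_x=-1$
and $\sigma_x=+1$. In this basis
\begin{equation}\label{eq:fiber}
H_0(k)=\begin{pmatrix}\sin k&B^\dagger\\B&-\sin k\end{pmatrix},\qquad
(Ba)_y=M_ka_y-a_{y+1},\qquad M_k=M-\cos k .
\end{equation}
The kernel of $B$ gives the known edge state~\cite{KBM08}, $a_y=(1-M_k^2)^{1/2}M_k^{\,y}$ and $b=0$.
It exists for $|k|<k_*=\arccos(M-1)$ and has energy $\sin k$. At the Fermi point $k=0$ its weight on
row $y$ is
\begin{equation}
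w_y=M(2-M)(M-1)^{2y},\qquad \textstyle\sum_yw_y=1 .
\end{equation}
We abbreviate $w=w_{y_0}$ and assume $\mu w\neq0$.

The other states follow from the sine transform, which diagonalizes $BB^\dagger$. For $0<q<\pi$, put
$\lambda=|M_ke^{iq}-1|$ and
\begin{equation}\label{eq:continuum}
b_y=\sqrt{\tfrac2\pi}\,\sin[q(y+1)],\qquad
a_y=\frac{(B^\dagger b)_y}{\lambda}=\sqrt{\tfrac2\pi}\;{\rm Im}\,\frac{(M_ke^{iq}-1)e^{iqy}}{\lambda}.
\end{equation}
On the span of $(a,0)$ and $(0,b)$, Eq.~\eqref{eq:fiber} holds with $B$ replaced by the number
$\lambda$. The energies are $\pm E$, with $E=(\sin^2k+\lambda^2)^{1/2}=E_{(k,q)}\ge\Delta$.

We need the $2\times2$ matrix $\mathcal G(\eta)=\langle l|(i\eta-H_0)^{-1}|l\rangle$ near $\eta=0$.
The states \eqref{eq:continuum} contribute a continuous function of $\eta$. At $\eta=0$ its diagonal
entries vanish, because their integrands are odd in $k$, and its off-diagonal entries are real and
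equal. The weight of the edge state is even in $k$, so only its pole at $k=0$ contributes. Hence
\begin{equation}\label{eq:G0}
\mathcal G(\pm0)=\begin{pmatrix}\mp iw/2&g\\g&0\end{pmatrix},\qquad
g=-\int_{-\pi}^{\pi}\frac{dk}{2\pi}\int_0^\pi dq\,\frac{\lambda\,a_{y_0}b_{y_0}}{E^2}.
\end{equation}
On the outermost row the $q$ integral gives
\begin{equation}\label{eq:g}
g=-\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{2M_k}{D_k+\sqrt{D_k^2-4M_k^2}},\qquad
D_k=1+M_k^2+\sin^2k\qquad(y_0=0).
\end{equation}

\subsection{Local density quench from equilibrium}

The $T$-matrix $\mathcal T(\eta)=\mu[1-\mu\mathcal G(\eta)]^{-1}$ exists for $\eta\ne0$, since
$H_0+H_1$ is Hermitian, and it tends to $\mu$ at infinity. By Eq.~\eqref{eq:G0} it also has finite
limits at $\eta=\pm0$, with
\begin{equation}\label{eq:T}
\mathcal T_{aa}(\pm0)=\frac{\mu}{1-\mu^2g^2\pm i\mu w/2}.
\end{equation}
Thus $\mathcal T$ is bounded, and there is no bound state at zero energy. The Fermi projector of a
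Hamiltonian $H$ is $\frac12+\int\frac{d\eta}{2\pi}(i\eta-H)^{-1}$, with symmetric integration. The
resolvent identity then gives the exact expression
\begin{equation}\label{eq:exact}
\delta n_j(t)=\int\frac{d\eta}{2\pi}\,\tr\big[u(\eta)\,\mathcal T(\eta)\,u(-\eta)^\dagger\big],
\qquad u(\eta)=\langle j|e^{-iH_0t}(i\eta-H_0)^{-1}|l\rangle .
\end{equation}

Appendix~\ref{app:front} evaluates this at long times, keeping all bulk states. With
$\ell=(t/2)^{1/3}$, the result on any fixed row $y$ is
\begin{equation}\label{eq:front}
\lim_{t\to\infty}\;\sup_{x}\Big|\,\ell\,\delta n_{(x,y)}(t)
-w_y\,\mathcal Q\,\mathcal F\Big(\frac{x-t}{\ell}\Big)\Big|=0 ,
\end{equation}
where
\begin{equation}\label{eq:FQ}
\mathcal F(\xi)=2\pi\int_\xi^\infty\Ai(s)\,\Gi(s)\,ds,\qquad
\mathcal Q=-\frac1{2\pi}\,\frac{\mu w\,(1-\mu^2g^2)}{(1-\mu^2g^2)^2+\mu^2w^2/4}.
\end{equation}
The Airy and Scorer functions are defined by
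$\Ai(\xi)+i\Gi(\xi)=\pi^{-1}\int_0^\infty e^{i(\kappa\xi+\kappa^3/3)}d\kappa$~\cite{DLMF}. The
function $\mathcal F$ vanishes at $\pm\infty$ and has unit integral, so $\mathcal Q$ is the charge of
the front. It can be written as $\mathcal Q=\sin(2\delta)/2\pi$, where
$e^{2i\delta}=1-iw\mathcal T_{aa}(+0)$ is the transmission amplitude of the edge mode past the
impurity.

Broadening as $t^{1/3}$ is familiar from free-fermion chains~\cite{HRS04,ER13}. The product $\Ai\,\Gi$
is the analog of the product of Bessel and Weber functions in the linear response of the half-filled
chain~\cite{KHS70}. Equation~\eqref{eq:front} shows that at a Chern edge this one shape describes
quenches of every strength. It has three consequences.

First, the motion is strictly one-way at order $t^{-1/3}$. The limit is uniform in $x$, so nothing
of this size travels to the left, even when $|\mu|$ far exceeds the gap.

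Second, whenever $w_y\mathcal Q\ne0$, the maximum of $|\delta n|$ along the row lies at
$x=t+O(t^{1/3})$. The leading crest of $\mathcal F$ is at the largest zero of $\Gi$,
$\xi\approx-0.74$. The parameters $M$ and $\mu$ enter only through the height of the pulse. The
delay observed in Ref.~\onlinecite{GRH16} is therefore not a change in the asymptotic speed along a
straight edge. It must come from transients or from the finite sample and its corners.

Third, if $g\neq0$ the charge of the front changes sign at
\begin{equation}
|\mu|=\mu_c=1/|g| .
\end{equation}
Releasing a shallow well launches an excess of density, while releasing a deep well launches a
deficit. For $y_0=0$ and $1\le M<2$ the integrand in Eq.~\eqref{eq:g} is non-negative, so this
reversal always occurs.

\section{\label{sec:trap}Chiral dynamics in power-law traps}

We now take $V_j=(r_j/r_0)^\gamma$ with $\gamma>0$, where $r_j=|\br_j|$ and the origin is a lattice
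site. The lattice is finite but large enough to contain the cloud.

For small $\gamma$ there is no single edge channel to follow, so we measure chirality from the
density alone. Let $\theta_{jl}\in(-\pi,\pi)$ be the counterclockwise angle from $\br_l$ to $\br_j$.
We set it to zero if the two vectors are antiparallel or one of them vanishes, so that
$\theta_{jl}=-\theta_{lj}$ always. The angular displacement caused by a kick at $l$, and its sum over
kicked sites, are
\begin{equation}\label{eq:S}
\Theta_l(t)=\sum_j\theta_{jl}\chi_{jl}(t),\qquad
S(t)=\sum_l\Theta_l(t)=\frac12\sum_{j,l}\theta_{jl}\big[\chi_{jl}(t)-\chi_{lj}(t)\big].
\end{equation}
In the uniform lattice, the inversion symmetry $\sigma_zh_{-\bk}\sigma_z=h_\bk$ gives
$\chi_{jl}=\chi_{lj}$. Thus $S$ measures only the non-reciprocal response that the confinement creates.

\subsection{A sum rule independent of the trap}

The argument of this subsection applies to any bounded nearest-neighbor hopping, any on-site
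potential, and any bounded finite-range density-density interaction.

Let $Q_{jm}(t)=-Q_{mj}(t)$ be the current operator from site $m$ to its neighbor $j$, integrated from
$0$ to $t$. Then $n_j(t)=n_j+\sum_mQ_{jm}(t)$. The response of this transferred charge obeys
\begin{equation}\label{eq:z}
z_{jm;l}(t)\equiv-i\langle[Q_{jm}(t),n_l]\rangle,\qquad
\sum_mz_{jm;l}=\chi_{jl},\qquad \sum_lz_{jm;l}=0 .
\end{equation}
The last equality holds because $Q_{jm}$ commutes with the particle number. The Lieb--Robinson
bound~\cite{LR72,NSY18} gives
\begin{equation}\label{eq:LR}
|z_{jm;l}(t)|\le c|t|\min\big(1,e^{v|t|-|\br_l-\br_m|}\big).
\end{equation}
Here $c$ and $v$ do not depend on the potential, which can be removed by an on-site interaction
picture. A unit impulse of uniform force along $\alpha$ is a kick with the potential $-r^\alpha$. The
charge it transfers across the bond from $m$ to $m+\hat\beta$ is
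\begin{equation}\label{eq:sigma}
\sigma_{\beta\alpha}(m,t)=-\sum_l(\br_l-\br_m)^\alpha\,z_{m+\hat\beta,m;l}(t).
\end{equation}
In a uniform system this does not depend on $m$, and we write
$\sigma_H(t)=\frac12[\sigma_{xy}(t)-\sigma_{yx}(t)]$. In equilibrium, $\sigma_H(t)$ is also the Hall
current at time $t$ after a constant unit force is switched on.

The sum rule reads as follows. \emph{Suppose that, as $r_0\to\infty$, the Hamiltonian and the state
converge to translation-invariant ones on every fixed neighborhood of the origin. Then, whatever the
potential and the boundary elsewhere,}
\begin{equation}\label{eq:sumrule}
\lim_{r_0\to\infty}S(t)=2\pi\,\sigma_H(t)\qquad\text{\emph{for every} }t,
\end{equation}
\emph{where $\sigma_H$ is the response of the limiting uniform system.}

To prove it we introduce the circulation $W_l$, the angle accumulated by the particles bond by bond.
Using the antisymmetry of $z_{jm;l}$ in $j$ and $m$,
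\begin{equation}\label{eq:WZ}
W_l\equiv\frac12\sum_{j,m}\theta_{jm}z_{jm;l},\qquad
Z_l\equiv\Theta_l-W_l=\frac12\sum_{j,m}(\theta_{lm}+\theta_{jl}+\theta_{mj})\,z_{jm;l}.
\end{equation}
By Eq.~\eqref{eq:z}, $\sum_lW_l=0$. Therefore $S=\sum_lZ_l$ exactly, in any finite system.

The bracket in $Z_l$ is the total angle that the triangle $m\to l\to j\to m$ subtends at the origin.
It vanishes unless the closed triangle contains the origin. Since $j$ and $m$ are neighbors, all
three sites must then lie within $|\br_l-\br_m|+1$ of the origin. By Eq.~\eqref{eq:LR}, the terms with
a site beyond radius $R\ge1$ add up to at most $c|t|R^3e^{v|t|-R}$. So although the signal
\eqref{eq:S} is generated at the boundary, its value is determined at the center.

The Lieb--Robinson bound also approximates $Q_{jm}(t)$ by local operators, uniformly in the
potential. Each term of $\sum_lZ_l$ therefore converges to its value in the uniform system, and the
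tail bound lets us sum the limits.

In the uniform system, all lattice translates of a triangle have the same $z_{jm;l}$. Consider a
counterclockwise triangle with $N_i$ interior and $N_b$ boundary lattice points. The bracket is $2\pi$
if the origin is inside, $\pi$ if it is on a side, and the interior angle if it is at a vertex. The
sum over translates is $2\pi N_i+\pi(N_b-3)+\pi$. By Pick's theorem, the area is $N_i+N_b/2-1$, so
this sum is $2\pi$ times the area. Clockwise triangles give the opposite sign and degenerate ones give
zero. Hence, for any fixed $m$,
\begin{equation}
\lim_{r_0\to\infty}S=\pi\sum_{\beta=x,y}\sum_l\big[(\br_l-\br_m)\times\hat\beta\,\big]\,
z_{m+\hat\beta,m;l}=\pi(\sigma_{xy}-\sigma_{yx}),
\end{equation}
which is Eq.~\eqref{eq:sumrule}. Two ideas in this proof are borrowed from the theory of the static
Hall conductance: its localization at a point~\cite{K06,KS20}, and Connes' conversion of angles into
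areas~\cite{ASS94}.

\subsection{Quantization and particle number}

We return to free fermions. For every $\gamma>0$, and also for a hard wall, $H_0$ converges to
$H_{\rm CI}$ on finitely supported states as $r_0\to\infty$. It follows that $f(H_0)\to f(H_{\rm CI})$
strongly, including at $T=0$, because $H_{\rm CI}$ has no eigenvalues~\cite{RS80}. The hypothesis of
the sum rule is thus satisfied.

It remains to evaluate the Kubo response. An impulse along $y$ changes $f(h_\bk)$ by
$-\partial_{k_y}f(h_\bk)$. The part that does not commute with $h_\bk$ is
$\frac12F_\bk\,\partial_{k_y}\bn\cdot\bm\sigma$, with $F_\bk=f(-E_\bk)-f(E_\bk)$, and it precesses
about $\bn$ at frequency $2E_\bk$. We take the trace with $\partial_{k_x}h_\bk$. The only term
antisymmetric in $x$ and $y$ is $2E_\bk F_\bk\Omega_\bk\sin(2E_\bk t)$. Integrating over time,
\begin{equation}\label{eq:kubo}
\lim_{r_0\to\infty}S(t)=2\pi\sigma_H(t)=\int\frac{d^2k}{2\pi}\,\Omega_\bk F_\bk\,[1-\cos(2E_\bk t)] .
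\end{equation}
The oscillating term vanishes as $t\to\infty$ by the Riemann--Lebesgue lemma. At $T=0$ and
$|E_F|<\Delta$ we have $F_\bk=1$, and Eq.~\eqref{eq:kubo} tends to $C$. A harmonic trap and a hard
wall give the same curve at all times, and the same integer at late times.

The other protocols follow to first order in $\mu$. After a pulse,
$\delta n_j=\mu\int_{t-\tau}^t\chi_{jl}(s)ds$, so the summed angular displacement tends to $C\mu\tau$.
After a quench from equilibrium, $\partial_t\delta n_j=-\mu\chi_{jl}$, so the summed angular velocity
tends to $-C\mu$. This agrees with section~\ref{sec:edge}. There, weak quenches on one column of sites
launch a total charge $\sum_{y_0}\mathcal Q=-\mu/2\pi$ at unit speed, which amounts to a summed angular
velocity $-\mu$ around a closed edge.

The condition $|E_F|<\Delta$ fixes the useful particle numbers. Cut the cloud into squares of side
$L$, with $1\ll L\ll r_0$. The cuts have rank $O(r_0^2/L)$, and the potential is asymptotically
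constant on each square. Counting the occupied states square by square gives
\begin{equation}\label{eq:N}
\lim_{r_0\to\infty}\frac{N}{\pi r_0^2}=\int\frac{d^2k}{(2\pi)^2}\,(E_\bk+E_F)^{2/\gamma},
\qquad|E_F|<\Delta .
\end{equation}
For $\gamma\to\infty$ this is the rule $N\approx\pi r_0^2$ of Ref.~\onlinecite{GRH16}, whose tolerance
is of order $r_0$. For $\gamma=2$ the allowed interval of $N$ has length $2\pi\Delta r_0^2$. A harmonic
trap therefore needs much less control over the atom number.

\subsection{Persistence of the circulation}

Equation~\eqref{eq:sumrule} concerns times that stay fixed as the cloud grows. Once a disturbance can
travel around the trap, the angle $\theta_{jl}$ loses count of complete turns, and the appropriate
quantity is the circulation $W_l$ of Eq.~\eqref{eq:WZ}. At fixed $t$ the two agree up to terms
exponentially small in $r_l$. We sum over all kicks outside a central disk,
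$\mathcal W_\rho(t)=\sum_{r_l>\rho}W_l(t)$.

Let $T=0$, $|E_F|<\Delta$ and $\gamma>0$. Appendix~\ref{app:persist} shows that there is $\zeta>0$
such that, for all $\rho$ and $\tau$,
\begin{equation}\label{eq:persist}
\limsup_{r_0\to\infty}\;\sup_{0\le t\le e^{\zeta r_0}}
\Big|\frac1\tau\int_t^{t+\tau}\mathcal W_\rho(s)\,ds-C\Big|\le\epsilon_\rho+\frac{c_\rho}{\tau}.
\end{equation}
The constants do not depend on $\tau$, and $\epsilon_\rho\to0$ as $\rho\to\infty$. A weak pulse of
duration $\tau$ performs this time average by itself. The total circulation $C\mu\tau$ that long weak
pulses produce is therefore not undone by dephasing in the metallic ring, for times exponentially
long in $r_0$.

\subsection{Signal from a single site}

We now ask how the total is shared among the sites. Define the displacement
$\mathbf X_l=\sum_j(\br_j-\br_l)\,\delta n_j(t)$. We take free fermions on the infinite lattice and
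fix $T>0$, $E_F$ and $t$. Let $\gamma\ge\gamma_0>0$, and let $l$ lie in the boundary region
$1/K\le V_l\le K$ for some fixed $K>1$. The force $V'(r_l)=\gamma V_l/r_l$ is then of order
$\varepsilon=\gamma/r_0$.

For small $\varepsilon$, Appendix~\ref{app:local} gives two statements. For every protocol, at any
fixed strength and duration,
\begin{equation}\label{eq:upper}
|\mathbf X_l|\le c\,\gamma/r_0 .
\end{equation}
For a kick, the tangential component of the part odd in $\varphi$ is
\begin{equation}\label{eq:local}
X_l^\theta=\sin\varphi\,\Big[V'(r_l)\,\frac{\partial\sigma_H}{\partial E_F}(t;E_F-V_l)
+O(\varepsilon^2)\Big].
\end{equation}
Here $\sigma_H$ is given by Eq.~\eqref{eq:kubo} at the local chemical potential $E_F-V_l$.
Equation~\eqref{eq:local} is a microscopic, time-resolved form of the mechanism by which a gradient of
the Hall conductivity drives edge magnetoplasmons~\cite{AG94}. Integrating its leading term, divided
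by $r$, over the plane reproduces the sum rule.

The function $\sigma_H$ is analytic in the chemical potential and vanishes for empty bands. If it is
non-zero at the center, its derivative therefore has only isolated zeros, and the order in
Eq.~\eqref{eq:upper} is attained. The visibility of a single quench is thus governed by $\gamma/r_0$
rather than by $\gamma$ alone. The simulations of Ref.~\onlinecite{GRH16} had $\gamma/r_0\approx8$.
In a large cloud with $\gamma=2$ or $4$, the same total chirality is shared among a number of rows of
order $r_0/\gamma$.

\section{\label{sec:conc}Discussion and Conclusions}

The chiral response to local quenches survives in every power-law trap. Summed over quench sites, it
is the same function of time as for a hard wall, and it approaches the Chern number when the center is
insulating. The cost of a soft trap is a dilution of the single-site signal by $\gamma/r_0$. At a
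sharp edge the response forms a universal front, whose height depends on the gap and whose speed does
not.

Measuring $S(t)$ requires single-site phase imprinting and density imaging. By Eq.~\eqref{eq:kick} one
may use $\varphi=\pm\pi/2$, which maximizes the signal without any nonlinear error. Since
Eq.~\eqref{eq:sumrule} allows interactions, weak kicks would also measure the Hall response of a
correlated center, such as the fractional Chern insulator of Ref.~\onlinecite{DGM18}, if an analogous
state is prepared in a model covered by our hypotheses.

Some limits should be noted. The front \eqref{eq:front} is derived for a straight edge and does not
describe corners. The trap results are asymptotic in $r_0$, and for protocols other than kicks the
quantization is established only to first order in $\mu$. With interactions, the uniformity of the
central state is an assumption. Finally, Eq.~\eqref{eq:persist} concerns the net circulation, and
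does not imply that the pulse from one site stays compact in a harmonic trap.

\appendix

\section{\label{app:front}Long-time limit at the open edge}

We use van der Corput's lemma~\cite{S93}. If a real phase obeys $|\Phi^{(n)}|\ge\Lambda$ on an
interval, with $n\ge2$, then
$|\int e^{i\Phi}\psi\,dk|\le c_n\Lambda^{-1/n}(\sup|\psi|+{\rm Var}\,\psi)$, where Var is the total
variation. Put $\eta=p/\ell$ and $x=t+\ell\xi$, and take $t$ large. All bounds below are uniform in
$x$, because $x$ enters only the first derivative of the phase.

\emph{Bulk states.} The states \eqref{eq:continuum} contribute to $u(\eta)$ the terms
\begin{equation}
\int_0^\pi dq\int\frac{dk}{2\pi}\,R_\pm(k,q)\,\frac{e^{i(kx\mp Et)}}{i\eta\mp E},
\end{equation}
where $R_\pm$ are products of eigenfunctions on rows $y$ and $y_0$. Their entries are bounded, since
$|a_y|,|b_y|\le\sqrt{2/\pi}$. They are also algebraic functions of $\cos k$ and $\sin k$, of degree
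independent of $q$. They therefore have a bounded number of monotonic pieces in $k$, and so a bounded
variation.

At fixed $q$ we have $E^2={\rm const}-\Gamma\cos k$, with $\Gamma=2(M-\cos q)$. Differentiating in $k$,
\begin{equation}
2EE'=\Gamma\sin k,\qquad 2E'^2+2EE''=\Gamma\cos k,\qquad 6E'E''+2EE'''=-\Gamma\sin k .
\end{equation}
Recall that $E\ge\Delta$ and that $E$ and $E'$ are bounded. The third equation bounds $|\Gamma\sin k|$
by $c(|E''|+|E'''|)$. The first then gives the same bound for $|E'|$, and the second gives it for
$|\Gamma\cos k|$. Hence $|E''|+|E'''|\ge c|\Gamma|$.

We split the $k$ integral into a bounded number of intervals, according to which of the two
derivatives is larger. The lemma bounds it by $c(t|\Gamma|)^{-1/3}/(1+|\eta|)$, an estimate that is
trivial if $t|\Gamma|<1$. Since $|M-\cos q|^{-1/3}$ is integrable, even at $M=1$, the bulk part of $u$
is at most $c/(\ell+|p|)$.

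\emph{Edge states.} They contribute only to the $aa$ entry of $u$, through
\begin{equation}
u_e=\int_{-k_*}^{k_*}\frac{dk}{2\pi}\,\alpha(k)\,\frac{e^{i(kx-t\sin k)}}{i\eta-\sin k},\qquad
\alpha(k)=(1-M_k^2)M_k^{\,y+y_0},\qquad\alpha(0)^2=w_yw .
\end{equation}
At each $k$, the second or the third derivative of the phase has modulus at least $t/\sqrt2$. Also
$|\sin k|\ge c|k|$, since $k_*<\pi$. For $L\ge1$, the amplitude on $|k|>L/\ell$ has supremum and
variation at most $c\ell/(L+|p|)$. This region therefore contributes at most $c/(L+|p|)$. Taking $L=1$
and bounding the rest of the integral by its modulus, we obtain
\begin{equation}\label{eq:dom}
\|u(p/\ell)\|\le c\ln(1+1/|p|).
\end{equation}

On $|k|<L/\ell$ we put $k=\kappa/\ell$. The phase becomes $\kappa\xi+\kappa^3/3+O(L^5/\ell^2)$. Now let
$t\to\infty$ and then $L\to\infty$. The tail $|\kappa|>L$ of the limiting integral is also at most
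$c/L$ by the lemma. So for each $p>0$, uniformly in $\xi$,
\begin{equation}
u_e(\pm p/\ell)\to\alpha(0)\int\frac{d\kappa}{2\pi}\,\frac{e^{i(\kappa\xi+\kappa^3/3)}}{\pm ip-\kappa}
=\mp i\alpha(0)A_\pm,\qquad A_\pm=\int_0^\infty ds\,e^{-ps}\Ai(\xi\mp s).
\end{equation}
The square of the bound \eqref{eq:dom} is integrable in $p$, and $\mathcal T$ is bounded. We may thus
apply dominated convergence to Eq.~\eqref{eq:exact}, after taking the supremum of the error over $x$.
This gives
\begin{equation}
\ell\,\delta n_{(x,y)}(t)=-\frac{w_yw}{2\pi}\,{\rm Re}\,\mathcal T_{aa}(+0)\;\mathcal F(\xi)+o(1),
\qquad\mathcal F(\xi)=2\int_0^\infty A_+A_-\,dp .
\end{equation}
By Eq.~\eqref{eq:T} the prefactor is $w_y\mathcal Q$.

\emph{Scaling function.} Integration by parts gives $\partial_\xi A_\pm=\pm[\Ai(\xi)-pA_\pm]$. Hence
\begin{equation}
\mathcal F'(\xi)=-2\Ai(\xi)\int_0^\infty(A_+-A_-)\,dp
=-2\Ai(\xi)\;{\rm P}\!\!\int\frac{\Ai(s)\,ds}{\xi-s}=-2\pi\Ai(\xi)\Gi(\xi),
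\end{equation}
because $\Gi$ is the Hilbert transform of $\Ai$. Since $\mathcal F(+\infty)=0$, this proves
Eq.~\eqref{eq:FQ}. Finally, write $2\Ai\,\Gi={\rm Im}(\Ai+i\Gi)^2$ as a double integral, with
integration variables $s\kappa$ and $(1-s)\kappa$. This yields
\begin{equation}
\mathcal F(\xi)=\int_0^1\frac{ds}{\nu_s}\,\Ai(\xi/\nu_s),\qquad\nu_s=[s^3+(1-s)^3]^{1/3}.
\end{equation}
Thus $\mathcal F$, like $\Ai$, vanishes at $\pm\infty$ and has improper integral one.

\section{\label{app:persist}Circulation at late times}

Let $P$ be the Fermi projector and $\Pi$ the projector on the sites with $r_l\le\rho$. Let $I$ be the
single-particle operator obtained by summing the bond currents with weights $\theta_{jm}$. Its norm is
bounded independently of the system size. Since $\sum_lW_l=0$, we have
$\mathcal W_\rho=-\sum_{r_l\le\rho}W_l$, and so
\begin{equation}\label{eq:dW}
\dot{\mathcal W}_\rho(t)=\Tr\big[e^{iH_0t}Ie^{-iH_0t}\,Y\big],\qquad Y=i[\Pi,P].
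\end{equation}
The trace norm of $Y$ is at most $2\Tr\,\Pi$.

\emph{States near the Fermi energy avoid the center.} Put $\Delta_0=(\Delta-|E_F|)/3$, and let $P_0$
project on the eigenstates of $H_0$ with $|E-E_F|\le\Delta_0$. In the disk of radius
$R=r_0\Delta_0^{1/\gamma}$ we have $0\le V\le\Delta_0$. Let $\tilde H$ be $H_{\rm CI}$ on the infinite
lattice, plus the potential restricted to this disk. Its spectrum is at distance at least $\Delta_0$
from each such $E$. By the Combes--Thomas estimate~\cite{AW15}, the matrix elements of
$(\tilde H-E)^{-1}$ decay exponentially, with constants that depend only on $\Delta_0$ and the hopping.

Restrict one of these eigenstates to the disk and apply $\tilde H-E$. The result is supported on the
rim. Inverting $\tilde H-E$ bounds the weight of the state on $r\le\rho$ by $c_\rho e^{-cR}$ times its
weight near the rim. The rim weights of all eigenstates add up to $O(R)$, by orthonormality. Hence
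$\Tr(P_0\Pi P_0)\le c_\rho e^{-2\zeta r_0}$ for some $\zeta>0$. As $P$ commutes with $P_0$, the trace
norm of $P_0YP_0$ obeys a bound of the same form.

\emph{The remainder oscillates.} The operator $Y-P_0YP_0$ connects only states on opposite sides of
$E_F$, at least one of which is farther than $\Delta_0$ from $E_F$. Its contribution to
Eq.~\eqref{eq:dW} is a trigonometric polynomial, bounded by $c_\rho$, with no frequency in
$(-\Delta_0,\Delta_0)$. Bohr's inequality~\cite{B35} states that the zero-mean primitive of such a
polynomial is bounded by $\pi/(2\Delta_0)$ times the supremum of the polynomial. Applying it twice,
\begin{equation}\label{eq:decomp}
\mathcal W_\rho(t)=\overline{\mathcal W}_\rho+h(t)+O\big(c_\rho|t|e^{-2\zeta r_0}\big),\qquad
\Big|\int_t^{t+\tau}h(s)\,ds\Big|\le c_\rho ,
\end{equation}
where $\overline{\mathcal W}_\rho$ is a constant and $h$ has no frequency in $(-\Delta_0,\Delta_0)$.

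\emph{The constant is the Chern number.} Choose a Schwartz function $\phi(t)$ with unit integral,
whose Fourier transform is supported in $(-\Delta_0,\Delta_0)$. Integration against $\phi$ removes
$h$. With Eq.~\eqref{eq:WZ},
\begin{equation}
\overline{\mathcal W}_\rho=\int dt\,\phi(t)\sum_{r_l\le\rho}\big[Z_l(t)-\Theta_l(t)\big]
+O\big(c_\rho e^{-2\zeta r_0}\big).
\end{equation}
By Eq.~\eqref{eq:LR}, the series for $\Theta_l$ and for $\sum_lZ_l$ converge absolutely and are bounded
by a fixed polynomial in $|t|$. We may therefore let $r_0\to\infty$ under the integral. In the uniform
insulator, $\chi_{jl}$ contains only frequencies $|\omega|\ge2\Delta$, so the terms $\Theta_l$
integrate to zero. As $\rho\to\infty$ the remaining terms tend to $\int\phi(t)\,2\pi\sigma_H(t)\,dt$,
which equals $C$ by Eq.~\eqref{eq:kubo}. Together with Eq.~\eqref{eq:decomp}, this proves
Eq.~\eqref{eq:persist}.

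\section{\label{app:local}Gradient expansion}

\emph{Dependence on the potential.} At $T>0$,
$f(H_0)=\frac12+T\sum_n(i\omega_n+E_F-H_0)^{-1}$, where the sum over $\omega_n=(2n+1)\pi T$ is
symmetric. By the Combes--Thomas estimate, the matrix elements of these resolvents between sites a
distance $d$ apart are at most $c|\omega_n|^{-1}e^{-cd}$. Those of $e^{-iH_0t}$ are at most
$e^{v|t|-d}$. Neither bound depends on the potential.

Let $U[V]$ stand for a component of $\mathbf X_l$, or for $\sigma_{\beta\alpha}(l,\pm t)$, regarded as
a function of the potential. For $\mathbf X_l$, write $\delta n_j$ as the integral of its derivative
with respect to the quench strength. By the Duhamel and resolvent formulas this derivative inserts
$\Pi_l$, and each derivative with respect to $V_m$ inserts $\Pi_m$. Every resulting term is a closed
loop of the exponentially decaying kernels above, passing through $l$ or a neighbor and through all the
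other marked sites. Differentiated Matsubara sums contain at least two resolvents and converge.
Consequently there is $\zeta'>0$ such that, uniformly in $V$,
\begin{equation}\label{eq:smooth}
\Big|\frac{\partial U}{\partial V_m}\Big|\le ce^{-\zeta'd_m},\qquad
\Big|\frac{\partial^2U}{\partial V_m\partial V_{m'}}\Big|\le ce^{-\zeta'(d_m+d_{m'})},\qquad
d_m=|\br_m-\br_l| .
\end{equation}

\emph{Variation of the trap.} Our assumptions give $\gamma/r_l\le c\varepsilon$ and
$1/r_l\le c\varepsilon$, and therefore $V_m\le Ke^{c\varepsilon d_m}$. For $d_m\le r_l/2$, the first and
second derivatives of $V$ are bounded by $c\varepsilon V$ and $c\varepsilon^2V$. For $d_m>r_l/2$ we can
insert factors of $c\varepsilon d_m\ge1$. So for small $\varepsilon$ and all $m$,
\begin{equation}\label{eq:V}
|V_m-V_l|\le c\varepsilon\,e^{\zeta'd_m/2},\qquad
|V_m-V_{m-\hat\beta}-\partial_\beta V(\br_l)|\le c\varepsilon^2e^{\zeta'd_m/2}.
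\end{equation}
For the constant background potential $V_l$, inversion about $l$ gives $\mathbf X_l=0$ in every
protocol. Interpolating linearly between this potential and $V$, Eqs.~\eqref{eq:smooth} and
\eqref{eq:V} give Eq.~\eqref{eq:upper}.

\emph{Leading coefficient.} In a stationary state $\chi_{jl}(t)=-\chi_{lj}(-t)$. With
Eqs.~\eqref{eq:z} and \eqref{eq:sigma}, this yields the exact identity
\begin{equation}\label{eq:div}
\sum_j(\br_j-\br_l)^\alpha\chi_{jl}(t)
=-\sum_\beta\big[\sigma_{\beta\alpha}(l,-t)-\sigma_{\beta\alpha}(l-\hat\beta,-t)\big].
\end{equation}
The two terms in the bracket are the same function $U$, evaluated on the potentials $V_m$ and
$V_{m-\hat\beta}$. By Taylor's formula and Eqs.~\eqref{eq:smooth} and \eqref{eq:V}, their difference is
$\partial_\beta V(\br_l)\sum_m\partial U/\partial V_m+O(\varepsilon^2)$, with the derivatives taken at
the constant potential $V_l$. A uniform shift of the potential is an opposite shift of $E_F$. The
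right-hand side of Eq.~\eqref{eq:div} is therefore
\begin{equation}
\sum_\beta\partial_\beta V(\br_l)\,\frac{\partial\sigma_{\beta\alpha}}{\partial E_F}(-t;E_F-V_l)
+O(\varepsilon^2).
\end{equation}
In the uniform system, fourfold rotation symmetry gives $\sigma_{xx}=\sigma_{yy}$ and
$\sigma_{xy}=-\sigma_{yx}=\sigma_H$. Only $\sigma_H$ contributes to the tangential component, and it is
even in $t$ by Eq.~\eqref{eq:kubo}. With Eq.~\eqref{eq:kick}, this proves Eq.~\eqref{eq:local}.

\begin{thebibliography}{99}
\bibitem{KRS02} J. Kellendonk, T. Richter, and H. Schulz-Baldes, Rev. Math. Phys. \textbf{14}, 87 (2002).
\bibitem{EG02} P. Elbau and G. M. Graf, Commun. Math. Phys. \textbf{229}, 415 (2002).
\bibitem{AMP18} G. Antinucci, V. Mastropietro, and M. Porta, Commun. Math. Phys. \textbf{362}, 295 (2018).
\bibitem{CMT21} H. D. Cornean, M. Moscolari, and S. Teufel, arXiv:2107.13456.
\bibitem{SGD10} T. D. Stanescu, V. Galitski, and S. Das Sarma, Phys. Rev. A \textbf{82}, 013608 (2010).
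\bibitem{BCH12} M. Buchhold, D. Cocks, and W. Hofstetter, Phys. Rev. A \textbf{85}, 063614 (2012).
\bibitem{GDD13} N. Goldman, J. Dalibard, A. Dauphin, F. Gerbier, M. Lewenstein, P. Zoller, and
I. B. Spielman, Proc. Natl. Acad. Sci. USA \textbf{110}, 6736 (2013).
\bibitem{GJM16} N. Goldman, G. Jotzu, M. Messer, F. G\"org, R. Desbuquois, and T. Esslinger,
Phys. Rev. A \textbf{94}, 043611 (2016).
\bibitem{GRH16} A. G. Grushin, S. Roy, and M. Haque, J. Stat. Mech. (2016) 083103; arXiv:1508.04778.
\bibitem{DGM18} X.-Y. Dong, A. G. Grushin, J. Motruk, and F. Pollmann, Phys. Rev. Lett. \textbf{121},
086401 (2018).
\bibitem{NC23} A. Nardin and I. Carusotto, Phys. Rev. A \textbf{107}, 033320 (2023).
\bibitem{UNG24} F. N. \"Unal, A. Nardin, and N. Goldman, arXiv:2407.04639.
\bibitem{QWZ06} X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, Phys. Rev. B \textbf{74}, 085308 (2006).
\bibitem{UCU17} P. Uhrich, S. Castrignano, H. Uys, and M. Kastner, Phys. Rev. A \textbf{96}, 022127 (2017).
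\bibitem{KBM08} M. K\"onig, H. Buhmann, L. W. Molenkamp, T. Hughes, C.-X. Liu, X.-L. Qi, and
S.-C. Zhang, J. Phys. Soc. Jpn. \textbf{77}, 031007 (2008).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs.~9.5 and 9.12.
\bibitem{HRS04} V. Hunyadi, Z. R\'acz, and L. Sasv\'ari, Phys. Rev. E \textbf{69}, 066103 (2004).
\bibitem{ER13} V. Eisler and Z. R\'acz, Phys. Rev. Lett. \textbf{110}, 060602 (2013).
\bibitem{KHS70} S. Katsura, T. Horiguchi, and M. Suzuki, Physica \textbf{46}, 67 (1970).
\bibitem{LR72} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{NSY18} B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. \textbf{717}, 93 (2018).
\bibitem{K06} A. Kitaev, Ann. Phys. (N.Y.) \textbf{321}, 2 (2006), Appendix C.
\bibitem{KS20} A. Kapustin and N. Sopenko, J. Math. Phys. \textbf{61}, 101901 (2020).
\bibitem{ASS94} J. E. Avron, R. Seiler, and B. Simon, Commun. Math. Phys. \textbf{159}, 399 (1994).
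\bibitem{RS80} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I} (Academic Press,
1980), Sec.~VIII.7.
\bibitem{AG94} I. L. Aleiner and L. I. Glazman, Phys. Rev. Lett. \textbf{72}, 2935 (1994).
\bibitem{S93} E. M. Stein, \emph{Harmonic Analysis} (Princeton University Press, 1993), Sec.~VIII.1.
\bibitem{AW15} M. Aizenman and S. Warzel, \emph{Random Operators} (American Mathematical Society,
2015), Chap.~10.
\bibitem{B35} H. Bohr, Prace Mat.-Fiz. \textbf{43}, 273 (1935).
\end{thebibliography}

\end{document}
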